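\documentclass[12pt]{iopart}

\usepackage{iopams}

\def\Rset{\mathbb R}
\def\Zset{\mathbb Z}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\rme{\mathrm{e}}
\def\mcc{\mathcal{C}}
\def\eps{\varepsilon}

\newcommand{\Cq}{C_{\textrm{\tiny QKD}}}
\newcommand{\Cn}{C_{\textrm{\tiny node}}}
\newcommand{\Ct}{C_{\textrm{\tiny trunk}}}
\newcommand{\alphabb}{\alpha_{\textrm{\tiny bb}}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Minimum cost of QKD networks]{The minimum cost of quantum key distribution networks over all topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trusted repeater Quantum Key Distribution (QKD) network carries keys hop by hop, at a cost that depends on where its relays are placed and how they are connected. All\'eaume, Roueff, Diamanti and L\"utkenhaus optimized this cost within three prescribed architectures. In this work, we optimize it over all relay positions, graphs and routings. For uniformly distributed users, the constant $2/3$ of their best backbone is replaced by $0.5214\ldots$, which is optimal. We also determine the order of the next term. For $\mu$ users in a square whose side is $L$ times the optimum link length, it is $\mu L\sqrt{\log\mu}+\mu^{11/9}L^{2/3}+\mu^2/L$, that is $L^{28/9}$ at fixed user density. A multiscale backbone attains this order. A matching lower bound holds for every network of bounded mean degree, and for every network without exception if connecting two sites has a positive set-up cost.
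\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Quantum Key Distribution (QKD) provides two distant parties with a secret key whose security does not rest on computational assumptions. The key rate of a fiber link decays exponentially with its length. Large QKD networks therefore forward keys through trusted relays, and install many devices in parallel where the traffic is heavy. It is natural to ask how cheap such a network can be.

All\'eaume, Roueff, Diamanti and L\"utkenhaus~\cite{ardl} introduced an analytical model for this question. If one unit of key rate over a distance $\ell$ costs $C(\ell)\propto\rme^{\ell/\lambda}$, they showed that a heavily loaded chain should use links of length $\lambda$. They then considered $\mu$ users spread uniformly over a square of side $L$, with traffic $V$ between each pair, and analyzed three architectures: a private chain for each pair, a square backbone, and a Poisson--Delaunay backbone. The better of the two backbones is the square one, with asymptotic cost
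\begin{equation}
\label{eq:square}
\frac23\,\frac{C(\lambda)}{\lambda}\,\mu^2VL\;.
\end{equation}
Private chains avoid its detours, but their relays add to the cost at leading order.

Later work on QKD topology has mostly concerned the optimization of given instances, with hybrid protocols~\cite{wang}, optical switches~\cite{tayduganov}, measurement hubs~\cite{luo} or secure storage~\cite{tasdighi}. Other studies balance capacity against the risk of trusting relays~\cite{cirigliano}, or rank small graphs by cost and robustness~\cite{rottenstreich}. To our knowledge, the minimum over all topologies in the model of~\cite{ardl} has not been determined.

We determine its leading term and the order of the remainder. In units where $\lambda=1$ and $VC(\lambda)=1$, the minimum cost is
\begin{equation}
\label{eq:main}
\gamma\,\mu^2L+\Theta\Big(\mu L\sqrt{\log(1+\mu)}+\mu^{11/9}L^{2/3}+\mu^2/L\Big)\;,
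\end{equation}
uniformly in $\mu\geq1$ and $L\geq1$, where $\gamma\simeq0.5214$ is the mean distance between two points of a unit square. The upper bound and the optimality of $\gamma$ hold in the model of~\cite{ardl} without further assumption. The lower bound on the remainder does too, except in an intermediate range of $\mu$. There we require either a bounded mean degree, which all the architectures of~\cite{ardl} have, or a positive cost for connecting two sites.

Several ideas come from other fields. In wireless networks, it is known that an optimum hop length gives a lower bound on the cost that is linear in the distance~\cite{bhardwaj}, and that very dense relays approach this bound~\cite{catanuto}. The difficulty here is that relays must be paid for. For road networks, Aldous and Kendall~\cite{ak} used Poisson lines to connect $n$ cities in a square of area $n$ with total length $O(n)$ and mean detour $O(\log n)$, and proved a lower bound of order $\sqrt{\log n}$. We borrow their use of Poisson lines at the largest scales. Aldous~\cite{aldous} obtained scaling exponents for networks with a cost per transfer. Grids on dyadic columns, and lower bounds that count the pairs served by one edge, appear in work on spanners of small average stretch~\cite{dms,bms}, where the optimum is known up to logarithmic factors. These geometric problems have no preferred hop length. In a QKD network, a route must have its relays at the right places along the line as well as the right direction, and this constraint produces the last two terms of the remainder in equation~(\ref{eq:main}).

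Section~\ref{sec:model} defines the networks and their cost. In section~\ref{sec:opt}, we state the main theorem, construct a backbone, prove the lower bounds, and draw consequences for network planning. Section~\ref{sec:concl} lists the questions that remain open.


\section{QKD networks of arbitrary topology}
\label{sec:model}

\head{User distribution and traffic}
The users form a Poisson point process on $D=[0,L]^2$ with intensity $f$ and mean number $\mu=\int f$. We only assume that $f\leq A\mu/L^2$ for some constant $A$. As in~\cite{ardl}, each ordered pair $(u,v)$ of distinct users requires a key rate $V$, and we set
\begin{equation}
\delta=\esp\Big[\sum_{(u,v)}|u-v|\Big]\;.
\end{equation}
For constant $f$, we have $\delta=\gamma\mu^2L$ with $\gamma=\frac13\log(1+\sqrt2)+\frac{2+\sqrt2}{15}$.

\head{Relays, trunks and routes}
A network is a finite graph whose vertices are the users and $N$ trusted \emph{relays}, placed anywhere in the plane. Its $M$ edges are called \emph{trunks}. A trunk is a bundle of parallel QKD links, and trunks may cross. Each pair $(u,v)$ is given a \emph{route}, which is a path from $u$ to $v$ whose intermediate vertices are relays. A user site that forwards keys counts as a relay at the same position. A \emph{design} is any measurable, possibly randomized, rule that chooses the network and the routes once the user positions are known.

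\head{Cost model}
A QKD link of length $\ell$ has price $\Cq$ and key rate $R(\ell)$, so a unit of rate costs $C(\ell)=\Cq/R(\ell)$. A relay costs $\Cn>0$. We also allow a set-up cost $\Ct\geq0$ per trunk, and the model of~\cite{ardl} is the case $\Ct=0$. The cost of a design is
\begin{equation}
\label{eq:cost}
\mcc=\esp\Big[V\sum_{(u,v)}\sum_iC(|z_i|)+\Cn N+\Ct M\Big]\;,
\end{equation}
where $z_1,z_2,\dots$ are the displacement vectors of the hops on the route from $u$ to $v$. This cost is linear in the traffic, so nothing is gained by splitting a demand between paths or by allowing loops.


\section{Cost optimization over all topologies}
\label{sec:opt}

\subsection{QKD links: the price of leaving the optimum working point}
\label{subsec:links}

Let $\lambda$ minimize $C(\ell)/\ell$. From now on, we take $\lambda$ as the unit of length and $VC(\lambda)$ as the unit of cost, and we write $c(\ell)=VC(\ell)$. We assume that, for some constants $a_-,a_+>0$,
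\begin{equation}
\label{eq:H}
\fl c(\ell)\geq\ell+a_-(\ell-1)^2\quad(\ell\geq0)\;,\qquad
c(\ell)\leq\ell+a_+(\ell-1)^2\quad(0\leq\ell\leq2)\;.
\end{equation}
An exponential rate gives $c(\ell)=\rme^{\ell-1}$, for which $a_-=1/\rme$ and $a_+=\rme-2$. More generally, let $R$ be log-concave, and positive and twice continuously differentiable on $[0,2]$. Then $c(1)=c'(1)=1$, log-convexity gives $c(\ell)\geq\rme^{\ell-1}$, and Taylor's formula gives the second inequality. The drop-off of the rate caused by dark counts is thus allowed.

Consider a route $u=x_0,x_1,\dots,x_m=v$ with hops $z_i=x_i-x_{i-1}$. Put $d=|v-u|$ and $\theta=(v-u)/d$. The ideal hop is the unit vector $\theta$, and we define the \emph{defect} of the route as
\begin{equation}
Q=\sum_{i=1}^m|z_i-\theta|^2\;.
\end{equation}
The defect of a part of the route is the corresponding partial sum.

\begin{lem}
\label{lem:defect}
Every route satisfies $Q\geq(d-m)^2/m$ and
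\[
\sum_ic(|z_i|)\geq d+\min(a_-,1/2)\,Q\;.
\]
If its hops have length at most $2$, then $\sum_ic(|z_i|)\leq d+\max(a_+,1/2)\,Q$.
\end{lem}

\pf The first claim is the Cauchy--Schwarz inequality applied to $\sum_i(z_i-\theta)=(d-m)\theta$. For the others, compare the identities
\begin{eqnarray*}
c(|z|)-z\cdot\theta&=&\{c(|z|)-|z|\}+\{|z|-z\cdot\theta\}\;,\\
|z-\theta|^2&=&(|z|-1)^2+2\{|z|-z\cdot\theta\}
\end{eqnarray*}
using~(\ref{eq:H}), and sum over the hops, noting that $\sum_iz_i\cdot\theta=d$. \eop


\subsection{The linear chain as a building block}
\label{subsec:chain}

Given two sites $p$ and $q$, let $m$ be the integer closest to $|q-p|$ among the integers $m\geq2$. The \emph{chain} from $p$ to $q$ divides the segment into $m$ equal trunks, using $m-1$ relays of its own. Its trunks have length at most $5/4$. A chain can serve every pair whose ideal hop nearly divides $q-p$.

\begin{lem}
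\label{lem:chain}
If $p\neq q$ and $|q-p-i\theta|\leq h$ for some integer $i\geq2$, then the chain from $p$ to $q$ contributes at most $12h^2/|q-p|$ to the defect of a route of direction $\theta$.
\end{lem}

\pf The integer $i$ is within $h$ of $|q-p|$, and hence so is $m$. Therefore $|m-i|\leq2h$ and $|q-p-m\theta|\leq3h$. The contribution equals $|q-p-m\theta|^2/m$, and $m\geq\frac45|q-p|$. \eop


\subsection{Minimum cost of a two-dimensional network}
\label{subsec:theorem}

We write $X\lesssim Y$ or $X=O(Y)$ for an inequality up to a constant factor, and $X\asymp Y$ when it holds in both directions. The constants may depend on $a_\pm$, $A$, $\Cn$, $\Ct$ and the degree bound $K$ below, but never on $\mu$ or $L$. Define
\begin{equation}
\Phi(\mu,L)=\mu L\sqrt{\log(1+\mu)}+\mu^{11/9}L^{2/3}+\mu^2/L\;.
\end{equation}

\begin{theo}
\label{theo:main}
Assume~(\ref{eq:H}), and let $\mu\geq1$ and $L\geq1$.
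\begin{itemize}
\item[(a)] There is a design with $\mcc-\delta\lesssim\Phi(\mu,L)$. It has $M\leq2N$, and its trunks have length at most $5/4$.
\item[(b)] Every design satisfies $\mcc-\delta\gtrsim\mu^2/L$.
\item[(c)] A design satisfies $\mcc-\delta\gtrsim\Phi(\mu,L)$ as soon as one of the following holds:
\begin{itemize}
\item[(i)] $\Ct>0$;
\item[(ii)] its mean degree is bounded, in the sense that $\esp M\leq K(\esp N+\mu)$;
\item[(iii)] $\mu\sqrt{\log\mu}\leq L$;
\item[(iv)] $\mu\geq L^{15/7}$.
\end{itemize}
\end{itemize}
\end{theo}

The following informal picture may help in reading the proofs. Consider the parts of the routes that lie about $k$ hops from their source. If the hops there are accurate to within $\eps$, their total defect is about $\mu^2k\eps^2$. Giving each user its own spokes in $1/\eps$ directions takes $\mu k/\eps$ trunks. Shared lines must instead offer all directions to precision $\eps$ and all transverse positions to precision $k\eps$. When $k\eps<1$, they must also offer all offsets of the relays along the line to precision $k\eps$, which takes $L^2/(k^2\eps^3)$ trunks in all. These three quantities balance at $\eps=\mu^{-1/3}$ and $k=L^{2/3}\mu^{-1/9}$, where they equal the second term of $\Phi$. The first term comes from the $\log\mu$ scales at which offsets do not matter, all of which can use the same lines. The third arises because distances between users are not integers.


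\subsection{Cost calculation for an explicit multiscale backbone}
\label{subsec:upper}

We first serve the well-separated pairs in one square. The user positions are arbitrary at this stage.

\begin{prop}
\label{prop:square}
There is an absolute constant $r_0$ with the following property. Given $n\geq2$ users in a square of side $r\geq r_0$, the pairs with $\|u-v\|_\infty\geq r/4$ can be served by a network such that $M+\sum_{(u,v)}Q\lesssim\Phi(n,r)$. This network has $M\leq2N$ and trunks of length at most $5/4$.
\end{prop}

The proof occupies sections~\ref{subsec:grids} and~\ref{subsec:lines}. For bounded $n$, a private chain for each pair gives $M+\sum Q\lesssim r$, so we assume that $n$ exceeds a large absolute constant. Take the square to be $[0,r]^2$. By superposing four networks, one for each quarter turn of the axes, it suffices to serve the pairs with
\[
v_1-u_1\geq\max(r/4,\,|v_2-u_2|)\;,
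\]
where the subscripts denote coordinates.

\subsubsection{Grids at dyadic scales}
\label{subsec:grids}

Set
\[
G=nr\sqrt{\log n}+n^{11/9}r^{2/3}\;,\qquad\rho=G/r^2\;.
\]
We shall use $O(G)$ trunks. Let $k_0$ be the smallest power of two not less than $\max(rn^{-1/3},\,r^{2/3}n^{-1/9},\,128)$. The \emph{levels} are the powers of two $k$ with $k_0\leq k\leq r/32$. For large $n$ and $r$, there is at least one level, and there are $O(\log n)$ of them. At level $k$ we use the grid $w_k\Zset^2$, where
\begin{equation}
w_k=\max\big\{(k/\rho)^{1/2},\;(k/\rho)^{1/3}(k/k_0)^{1/15},\;k/r\big\}\;.
\end{equation}
The definitions give
\[
\rho k_0\geq n^{2/3}\;,\qquad\rho k_0^2\geq n\;,\qquad\rho^2k_0\geq n^{7/3}r^{-2}\;.
\]
Moreover $w_k\leq w_{2k}\leq2w_k$, so that $w_k/k\leq w_{k_0}/k_0\leq\max(n^{-1/3},1/r)\leq1/100$.

We record three estimates, in which the sums run over levels. Summing geometric series, we get
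\begin{eqnarray}
\fl n^2\sum_k\frac{w_k^2}{k}\lesssim\frac{n^2\log n}{\rho}+\frac{n^2}{(\rho^2k_0)^{1/3}}+\frac{n^2}{r}\lesssim G+\frac{n^2}{r}\;,\label{eq:E1}\\
\fl r^2\sum_{k<\rho}k\,(w_k^{-2}+w_k^{-3})\leq\rho r^2\sum_{k<\rho}\big\{(k/\rho)^{1/3}+(k_0/k)^{1/5}\big\}\lesssim G\;.\label{eq:E2}
\end{eqnarray}
The third is
\begin{equation}
\label{eq:E3}
nk_0^2/w_{k_0}=\min\big\{n\rho^{1/2}k_0^{3/2},\;n\rho^{1/3}k_0^{5/3},\;nrk_0\big\}\lesssim G\;.
\end{equation}
To check it, use the first, second or third entry according to which entry is largest in the definition of $k_0$. Up to constants, the results are $(nrG)^{1/2}$, $(n^{11/9}r^{2/3})^{2/3}G^{1/3}$ and $nr$, and each is at most $G$.

\paragraph{Gates and legs:} Fix a pair $(u,v)$. Its \emph{ideal points} are the points $u+i(v-u)/m$ that its private chain would visit. The step $(v-u)/m$ differs from $\theta$ by at most $1/(2m)=O(1/r)$.

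For each level $k$, select two abscissae: the multiple of $k$ in $[u_1+2k,u_1+3k)$ and the multiple of $k$ in $(v_1-3k,v_1-2k]$. For each selected abscissa $\xi$, take the first ideal point of abscissa at least $\xi$, and round it to the nearest point of $w_k\Zset^2$. We call the result a \emph{gate} with label $(k,\xi)$. We place one relay at each labeled gate, shared by all the pairs that select it.

From $u$ to $v$, the levels of the gates first increase and then decrease. The gates cut the journey into \emph{legs}, of which the first and last are the \emph{access legs}. The level of a leg is the smallest level of a gate at its ends. Each pair has at most four legs of each level.

The selected abscissae at the ends of a leg of level $k$ (with $u_1$ or $v_1$ for a user) differ by at least $2k$ and at most $64k$. Indeed, the gap lies in $[2k,3k]$ except for the middle leg, where it lies between $r/4-6k$ and $r$, with $r/64<k\leq r/32$. Since $w_k\geq k/r$, the ends $p$ and $q$ of the leg satisfy
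\begin{equation}
\label{eq:leg}
q_1-p_1\geq k\;,\qquad|q-p|\lesssim k\;,\qquad|q-p-i\theta|\lesssim w_k\;,
\end{equation}
where $i\geq2$ is the number of steps between the two ideal points.

\begin{lem}
\label{lem:count}
Taking all pairs together, there are $O(nk_0/w_{k_0})$ distinct access legs, and $O(r^2(w_k^{-2}+w_k^{-3}))$ distinct other legs of level $k$.
\end{lem}

\pf A gate with label $(k,\xi)$ lies in a rectangle of width $2+2w_k$ and height $r+2w_k$. There are $O(r/k)$ values of $\xi$, hence $O((r/k)(r/w_k)(1+1/w_k))$ gates of level $k$. It thus suffices to show that a given user or gate $p$ is an end of only $O(k/w_k)$ legs of level $k$ whose other end $q$ is a gate.

There are $O(1)$ choices for the label of $q$, and $O(k/w_k)$ for its row in the grid. Within that row, $q$ lies in an interval of length $O(1+w_k)$. If $w_k\geq1$, this leaves $O(1)$ grid points. If $w_k<1$, we use the fact that $|q-p|$ is within $O(w_k)$ of an integer, by~(\ref{eq:leg}). Along the interval, $|q-p|$ varies by $O(1)$, with derivative of modulus $|q_1-p_1|/|q-p|\gtrsim1$. Hence $q$ lies in one of $O(1)$ intervals of length $O(w_k)$, which again leaves $O(1)$ grid points. \eop

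We build one chain along each distinct access leg and each distinct leg of level $k<\rho$. Such a chain has $O(k)$ trunks, so Lemma~\ref{lem:count} and equations~(\ref{eq:E2}) and~(\ref{eq:E3}) give $O(G)$ trunks in all. By Lemma~\ref{lem:chain} and~(\ref{eq:leg}), it contributes $O(w_k^2/k)$ to the defect of each route that uses it. By~(\ref{eq:E1}), these contributions add up to $O(G+n^2/r)$.

\subsubsection{Poisson lines shared between the large scales}
\label{subsec:lines}

Call the remaining legs \emph{long}. If there are none, the proposition is proved. Chains along the long legs could require of order $G$ trunks at every level, so we route all these levels over one family of lines.

Let $k_1$ be the smallest level with $k_1\geq\rho$. For $k\geq k_1$ we have $w_k\geq(k/\rho)^{1/2}\geq1$. By Lemma~\ref{lem:count}, the number of distinct long legs is at most a constant times
\begin{equation}
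\label{eq:longcount}
\sum_{k\geq k_1}\rho r^2/k\lesssim G/k_1\;.
\end{equation}
For a pair $(u,v)$, let $\phi$ be the affine function whose graph contains $u$ and $v$, so that $|\phi'|\leq1$. If $p$ is an end of one of its long legs of level $k$, with selected abscissa $\xi$, then
\begin{equation}
\label{eq:gate}
|p_1-\xi|\leq4w_k\;,\qquad|p_2-\phi(\xi)|\leq4w_k\;.
\end{equation}

\paragraph{Choice of the lines:} Consider the lines $g(x)=\alpha+\beta x$, where the points $(\alpha,\beta)$ form a Poisson process of intensity $\rho$ on $\Rset^2$. Let $e$ be a long leg of level $k$ from $p$ to $q$, with selected abscissae $\xi<\xi'$, and let $s=\pm1$. Among the lines for which both numbers
\[
s\,\{p_2-g(\xi)\}-4w_k\;,\qquad s\,\{g(\xi')-q_2\}-4w_k
\]
are positive, let $g_{e,s}$ be the one that minimizes the larger of the two, and call this minimum $T_{e,s}$. The map $(\alpha,\beta)\mapsto(g(\xi),g(\xi'))$ has Jacobian $\xi'-\xi\leq64k$, so $\pr(T_{e,s}>t)\leq\exp(-\rho t^2/(64k))$. Hence
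\[
\esp\,T_{e,s}^2\leq64w_k^2\;,\qquad\pr(T_{e,s}>k/2)\leq\exp(-n^{2/3}/256)\;.
\]
There are $O(n^2\log n)$ legs. By a union bound and Markov's inequality, for large $n$ we can fix a realization with three properties:
\begin{itemize}
\item $T_{e,s}\leq k/2$ for every long leg $e$ of level $k$ and both signs;
\item there are $O(\rho r)$ lines with $|\alpha|\leq3r$ and $|\beta|\leq2$;
\item if $S(u,v)$ is the sum of $(w_k+T_{e,s})^2/k$ over the long legs of $(u,v)$ and both signs, then
\begin{equation}
\label{eq:S}
\sum_{(u,v)}S(u,v)\lesssim n^2\sum_kw_k^2/k\;.
\end{equation}
\end{itemize}
On each line with $|\alpha|\leq3r$ and $|\beta|\leq2$, we place relays at unit spacing over $0\leq x\leq r$ and join consecutive ones. This takes $O(\rho r^2)=O(G)$ trunks.

For every pair that uses $e$, equation~(\ref{eq:gate}) shows that $g_{e,s}-\phi$ changes sign between $\xi$ and $\xi'$, and that
\begin{equation}
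\label{eq:slope}
0<s\,(g_{e,s}'-\phi')\leq(8w_k+T_{e,s})/k\leq1\;.
\end{equation}
Thus $g_{e,s}$ meets the square and has slope at most $2$ in modulus, so it is one of the lines just equipped.

\paragraph{Routing:} Let $e_1,\dots,e_J$ be the long legs of $(u,v)$, with selected abscissae $\xi_0<\dots<\xi_J$. They join the two gates of level $k_1$, and $J=O(\log n)$. Let $g_j$ be the line chosen for $e_j$ with sign $(-1)^j$. It crosses $\phi$ at some $t_j\in(\xi_{j-1},\xi_j)$. Because the signs alternate, $g_j-g_{j+1}$ has opposite signs at $t_j$ and $t_{j+1}$. These two lines therefore cross at some $b_j\in(t_j,t_{j+1})$.

Put $b_0=\xi_0$ and $b_J=\xi_J$, and let $Z$ be the continuous function equal to $g_j$ on $[b_{j-1},b_j]$. This interval is covered by the ranges of $e_j$ and its neighbors, whose levels are comparable. Equation~(\ref{eq:slope}) then gives
\begin{equation}
\label{eq:zigzag}
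\int_{\xi_0}^{\xi_J}(Z'-\phi')^2\,dx\lesssim S(u,v)\;.
\end{equation}

The route will follow the graph of $Z$. Two lines have no common relay at their crossing, so we change lines by means of chains. All the $\xi_j$ are multiples of $k_1$, and we cut $[\xi_0,\xi_J]$ into closed blocks $B=[x,x+k_1]$. At each interior block boundary $x$, let $P(x)$ be the first relay of abscissa at least $x$ on the line $g_j$, where $b_{j-1}\leq x<b_j$. Let $P(\xi_0)$ and $P(\xi_J)$ be the two gates. If $B$ contains no $b_j$, the route goes from $P(x)$ to $P(x+k_1)$ along their common line. Otherwise it uses the chain between them.

\paragraph{Computation of the defect:} In a block of the first kind there are $O(k_1)$ unit hops, each within $|Z'-\phi'|$ of $\theta$. Their defect is $O(\int_B(Z'-\phi')^2)$. In a block of the second kind, other than the first and last blocks,
\[
P(x+k_1)-P(x)=k_1\,(1,\phi')+\Big(0,\int_B(Z'-\phi')\Big)+O(1)\;.
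\]
The vector $k_1(1,\phi')$ is within $1/2$ of an integer multiple of $\theta$. By Lemma~\ref{lem:chain} and the Cauchy--Schwarz inequality, the defect of the chain is $O(1/k_1+\int_B(Z'-\phi')^2)$. In the first and last blocks, the error $O(1)$ becomes $O(w_{k_1}+T_{e,s})$ with $e=e_1$ or $e_J$, both of level $k_1$. This adds $O(S(u,v))$ to the defect.

There are $O(J)$ blocks of the second kind, and $k_1\geq\rho$. By~(\ref{eq:zigzag}), this part of the route has defect $O(S(u,v)+\rho^{-1}\log n)$. By~(\ref{eq:S}) and~(\ref{eq:E1}), the sum over all pairs is $O(G+n^2/r)$.

\paragraph{Number of chains:} The interval $[\xi_{j-1},\xi_j]$ contains none of the points $b_i$ except possibly $b_{j-1}$ and $b_j$. The route over this interval thus uses at most four chains. These are determined by $e_j$, its neighboring long legs, and the parity of $j$.

Given $e_j$, of level $k$, equation~(\ref{eq:gate}) determines $\phi$ to within $O(w_k)$ at all abscissae within $O(k)$ of the leg. The far end of a neighboring long leg has $O(1)$ possible labels. For each label, it lies within $O(w_k)$ of a known point, on a grid of mesh at least $w_k/2$. There are therefore only $O(1)$ possible neighbors, whichever pair uses $e_j$. By~(\ref{eq:longcount}), we need $O(G/k_1)$ distinct chains. Each has $O(k_1)$ trunks, which makes $O(G)$ trunks in all.

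We have shown that $M+\sum Q\lesssim G+n^2/r\leq\Phi(n,r)$. Every chain and every line has at most twice as many trunks as relays of its own, so $M\leq2N$. This proves Proposition~\ref{prop:square}. \eop

\subsubsection{Serving all pairs: proof of Theorem~\ref{theo:main}(a)}

For $r=2L,L,L/2,\dots$, consider the squares of side $r$ that meet $D$ and have their corners in $(r/2)\Zset^2$. Any pair with $\|u-v\|_\infty\leq r/2$ lies in one of them. As long as $r\geq r_0$, we apply Proposition~\ref{prop:square} in each such square to serve the pairs with $r/4<\|u-v\|_\infty\leq r/2$.

Put $t=r/L$. There are $O(t^{-2})$ squares of side $r$. The number $n$ of users in one of them is a Poisson variable of mean $\nu\leq\min(\mu,A\mu t^2)$. By Jensen's inequality, and since $n^2\leq2n(n-1)$ for $n\geq2$,
\begin{eqnarray*}
\esp\big[n\sqrt{\log(1+n)}\big]=\nu\,\esp\sqrt{\log(2+n)}\leq\nu\sqrt{\log(2+\nu)}\;,\\
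\esp\big[n^p\,\mathbf{1}_{n\geq2}\big]\leq(2\nu^2)^{p/2}\qquad(0<p\leq2)\;.
\end{eqnarray*}
The squares of side $r$ thus contribute to $\esp[M+\sum Q]$ at most a constant times
\[
t\,\mu L\sqrt{\log(2+\mu)}+t^{10/9}\mu^{11/9}L^{2/3}+t\,\mu^2/L\;.
\]
The sum over $t=2,1,1/2,\dots$ is $O(\Phi(\mu,L))$.

At the first side $r<r_0$, we put a relay at the center of each occupied square and join it by a chain to each user of that square. This takes $O(\mu)$ trunks on average. It serves the remaining pairs, whose mean number is $O(\mu^2/L^2)$, with defect $O(1)$ each. Finally, every relay is an end of some trunk, so $N\leq2M$, and Lemma~\ref{lem:defect} gives $\mcc-\delta\lesssim\Phi(\mu,L)$. \eop


\subsection{Lower bounds on the cost of an arbitrary network}
\label{subsec:lower}

Fix any design and let $W=\esp[\sum_{(u,v)}Q]$. By Lemma~\ref{lem:defect},
\begin{equation}
\label{eq:lowerbasic}
\mcc-\delta\geq\min(a_-,1/2)\,W+\Cn\,\esp N+\Ct\,\esp M\;.
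\end{equation}
We shall use the Mecke formula~\cite{last} in the following form: the mean of a sum over tuples of distinct users is the integral of the summand against $f\otimes\dots\otimes f$. In particular, the mean number of pairs is $\mu^2$.

\subsubsection{Non-integer distances: proof of Theorem~\ref{theo:main}(b)}

For fixed $u$ and $0<\zeta<1/2$, the points $v\in D$ such that $d=|v-u|$ is within $\zeta$ of an integer cover an area $O(\zeta L^2)$. Take $\zeta$ to be a small enough constant. Then, on average, at least $\mu^2/2$ pairs have $d$ at distance at least $\zeta$ from $\Zset$. For these pairs, Lemma~\ref{lem:defect} gives $Q\geq\zeta^2/(3L)$ if $m\leq3L$. If $m>3L$, then $d\leq m/2$ and $Q\geq m/4$. Hence
\begin{equation}
\label{eq:third}
W\gtrsim\mu^2/L\;.
\end{equation}
This proves part (b). It also proves case (iv) of part (c), since $\Phi\lesssim\mu^2/L$ when $\mu\geq L^{15/7}$.

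\subsubsection{How much equipment can accurate routes share?}

Put $\eta=(2\pi A)^{-1/2}$ and $I=\eta L/2$, and call a pair \emph{far} if $d\geq\eta L$. The mean number of far pairs is at least $\mu^2/2$. For the route of a far pair and $1\leq i\leq I$, define
\[
\omega_i=\max_{j\neq i}\Big|\frac{x_j-x_i}{j-i}-\theta\Big|\quad\textrm{if }i<m\;,\qquad\omega_i=1\quad\textrm{if }i\geq m\;.
\]
A small $\omega_i$ constrains both the hop arriving at $x_i$ (take $j=i-1$) and the position of $x_i$ (take $j=0$).

The Hardy--Littlewood maximal theorem~\cite{hl} states that $\sum_i(y_i^*)^2\lesssim\sum_iy_i^2$ for any nonnegative sequence, where $y_i^*$ is the supremum of its averages over the integer intervals containing $i$. With $y_i=|z_i-\theta|$, extended by zero, we have $\omega_i\leq\max(y_i^*,y_{i+1}^*)$ for $i<m$. Indices $i\geq m$ occur only if $m\leq I\leq d/2$, and then $Q\geq(d-m)^2/m\geq I$. In all cases,
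\begin{equation}
\label{eq:maximal}
\sum_{i\leq I}\omega_i^2\lesssim Q\;.
\end{equation}
This inequality will let us add the contributions of different scales without loss.

\begin{lem}
\label{lem:share}
Let $k$ be an integer with $1\leq k\leq I/2$, let $1/\mu\leq\eps\leq1/2$, and put
\[
\chi=\frac1\mu+\frac{k^2\eps\min(1,k\eps)}{L^2}\;.
\]
There is a constant $c_0>0$, depending only on $A$, such that either of the conditions
\begin{equation}
\label{eq:cond}
\frac{\chi\eps}{k}\,\esp M\leq c_0\;,\qquad
\Big(\frac{\chi\eps}{k}+\frac1{L^2}+\frac1{\mu k^2}\Big)\esp N\leq c_0
\end{equation}
implies
\[
\esp\Big[\sum_{(u,v)\ \mathrm{far}}\;\sum_{k\leq i<2k}\omega_i^2\Big]\geq\frac14\,\mu^2k\eps^2\;.
\]
\end{lem}

\pf Call a triple $(u,v,i)$ \emph{good} if $(u,v)$ is far, $k\leq i<2k$ and $\omega_i\leq\eps$. In that case $x_i$ is a relay. Let $H$ be the number of good triples. It suffices to show that $\esp H\leq\mu^2k/4$, since on average at least $\mu^2k/4$ terms of the sum then exceed $\eps^2$. We do so by counting overlaps, in the spirit of C\'ordoba's argument for thin rectangles~\cite{cordoba}.

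Say that a pair $(u',v')$, of direction $\theta'$, is \emph{aligned} with $(u,v)$ if
\[
|\theta'-s\theta|\leq4\eps\qquad\textrm{and}\qquad|u'-u-j\theta|\leq12k\eps
\]
for some sign $s$ and some integer $|j|\leq4k$. This relation does not depend on the design. Given $(u,v)$, it confines $u'$ to a union of $O(k)$ discs of radius $12k\eps$, contained in a rectangle of length $O(k)$ and width $24k\eps$. This union has area $O(k^2\eps\min(1,k\eps))$. Given also $u'$, it confines $v'$ to an area $O(\eps L^2)$. Let $Y$ be the number of aligned couples of pairs. The Mecke formula gives
\begin{equation}
\label{eq:aligned}
\esp Y\lesssim\mu^2\Big(1+\frac{\mu k^2\eps\min(1,k\eps)}{L^2}\Big)(1+\mu\eps)\lesssim\mu^4\chi\eps\;,
\end{equation}
where the two terms $1$ account for $u'\in\{u,v\}$ and for $v'\in\{u,v\}$.

Suppose that two good triples $(u,v,i)$ and $(u',v',i')$ \emph{meet}, meaning that $x_i$ and $x'_{i'}$ are the same relay. Then
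\[
|u+i\theta-u'-i'\theta'|\leq4k\eps\;.
\]
It follows that $|u-u'|\leq6k$, and that the two pairs are aligned as soon as $|\theta'-s\theta|\leq4\eps$ for some sign $s$. Routes have no loops, so a couple of pairs produces at most $k$ meetings.

We first sort the good triples by the oriented trunk from $x_{i-1}$ to $x_i$. Two triples in the same class meet and have $|\theta-\theta'|\leq2\eps$, so their pairs are aligned. The Cauchy--Schwarz inequality over the $2M$ classes gives $H^2\leq2MkY$. Applying it again to the expectation, we obtain
\[
(\esp H)^2\leq2k\,\esp M\,\esp Y\lesssim(\mu^2k)^2\,\frac{\chi\eps}{k}\,\esp M\;.
\]
This settles the first condition in~(\ref{eq:cond}).

We next sort the good triples by the relay $x_i$. Suppose that a couple of pairs produces two meetings, at $x_i$ and $x_j$. Then $x_j-x_i$ is a nonzero multiple of a vector within $\eps$ of $\theta$, and also of a vector within $\eps$ of $\theta'$. Its direction is within $2\eps$ of $\pm\theta$ and of $\pm\theta'$, so the pairs are aligned. A couple that is not aligned therefore produces at most one meeting, and only if $|u-u'|\leq6k$. The mean number of couples satisfying this last condition is $O(\mu^3+\mu^4k^2/L^2)$. As before, we obtain
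\[
(\esp H)^2\lesssim\big(k\mu^4\chi\eps+\mu^4k^2/L^2+\mu^3\big)\,\esp N\;,
\]
which settles the second condition. \eop

\subsubsection{Choice of the scales: proof of Theorem~\ref{theo:main}(c)}

We claim that every design satisfies
\begin{equation}
\label{eq:WM}
W+\esp M\gtrsim\Phi(\mu,L)\;,
\end{equation}
and that $M$ can be replaced by $N$ in case (iii). By~(\ref{eq:third}), we may assume that $\mu\leq L^{15/7}$.

Suppose first that $\mu$ is bounded, so that $\Phi\asymp L$. A far pair exists with probability bounded away from zero. Its route has either more than $I$ hops or defect at least $I$. Hence $W+\esp M\gtrsim L$ and $W+\esp N\gtrsim L$ for large $L$, while~(\ref{eq:third}) covers bounded $L$. We now assume that $\mu$ exceeds a large constant.

\paragraph{The term $\mu^{11/9}L^{2/3}$:} Fix $\tau\geq1$, and take $k=\lceil L^{2/3}\mu^{-1/9}\rceil$ and $\eps=\tau\mu^{-1/3}$. Then $k\leq2L^{2/3}\mu^{-1/9}$, and Lemma~\ref{lem:share} applies for large $\mu$. We have $\chi\leq9\tau^2/\mu$, so $\chi\eps/k\leq9\tau^3\mu^{-11/9}L^{-2/3}$. The lemma and~(\ref{eq:maximal}) show that
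\begin{equation}
\label{eq:second}
\esp M\gtrsim\tau^{-3}\mu^{11/9}L^{2/3}\qquad\textrm{or}\qquad W\gtrsim\tau^2\mu^{11/9}L^{2/3}\;,
\end{equation}
with constants independent of $\tau$. For now we only need $\tau=1$.

\paragraph{The term $\mu L\sqrt{\log\mu}$:} Put $\Delta=L/(\mu\sqrt{\log\mu})$. Let $k$ run over the powers of two between $L\mu^{-1/4}\geq1$ and $I/2$, whose number is of order $\log\mu$. For each of them take $\eps=(\Delta/k)^{1/2}$. For large $\mu$, we have $1/\mu\leq\eps\leq\mu^{-3/8}$ and
\[
k^2\eps/L^2\geq\mu^{-7/8}(\log\mu)^{-1/4}\geq1/\mu\;.
\]
Consequently $\chi\leq2k^2\eps/L^2$, and
\[
\frac{\chi\eps}{k}\leq\frac{2\Delta}{L^2}=\frac{2}{\mu L\sqrt{\log\mu}}\;,
\]
a bound that does not depend on $k$. Either $\esp M\gtrsim\mu L\sqrt{\log\mu}$, or the first condition in~(\ref{eq:cond}) holds for all these $k$. In the latter case, we add the conclusions of the lemma over the disjoint ranges $[k,2k)$ and use~(\ref{eq:maximal}) to get
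\[
W\gtrsim\mu^2\Delta\log\mu=\mu L\sqrt{\log\mu}\;.
\]
Together with~(\ref{eq:third}) and~(\ref{eq:second}), this proves~(\ref{eq:WM}).

\paragraph{End of the proof:} Case (i) follows from~(\ref{eq:lowerbasic}) and~(\ref{eq:WM}).

In case (ii), equation~(\ref{eq:WM}) gives $\Phi\lesssim W+\esp N+\mu$. By~(\ref{eq:third}), we have $\mu^2\leq(\mu L)(\mu^2/L)\lesssim\Phi W$. Hence $\Phi\lesssim W+\esp N+\sqrt{\Phi W}$, which implies $\Phi\lesssim W+\esp N$.

In case (iii), we have $\Delta\geq1$, so that $L^{-2}+\mu^{-1}k^{-2}\leq2\Delta/L^2$ at the scales just used. The same argument, with the second condition in~(\ref{eq:cond}), gives $W+\esp N\gtrsim\mu L\sqrt{\log\mu}$. This term dominates $\Phi$ because $\mu\leq L$.

In both cases~(\ref{eq:lowerbasic}) concludes, and Theorem~\ref{theo:main} is proved. \eop


\subsection{Consequences for QKD network planning}
\label{subsec:planning}

\head{Comparison with the square and stochastic backbones}
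Take uniformly distributed users at fixed density and let $L\to\infty$, which is the regime studied in~\cite{ardl}. Then $\delta\asymp L^5$ and $\Phi\asymp L^{28/9}$. For $R(\ell)=R_0\rme^{-\ell/\lambda}$, the minimum cost in the original units is
\begin{equation}
\label{eq:physical}
\mcc^{\textrm{\tiny opt}}=\gamma\,\frac{\rme\,\Cq}{R_0\lambda}\,\mu^2VL\,\Big\{1+O\big((\lambda/L)^{17/9}\big)\Big\}\;.
\end{equation}
The exponent $17/9$ is exact in cases (i) and (ii) of the theorem. By equation~(\ref{eq:square}), the square backbone exceeds the optimum by a factor $2/(3\gamma)\simeq1.28$. For the Poisson--Delaunay backbone with Markov-path routing, the factor is about $1.43$.\footnote{This is the closed formula of~\cite[Lemma~3.1]{ardl} at its minimum $\lambda/\alphabb\simeq1.249$, where $\alphabb^{-2}$ is the node density. The number $1.249$ is printed there as the inverse ratio.}

The upper bound survives two refinements of the model. Rounding the number of QKD links in each trunk up to an integer adds at most $\Cq$ per trunk. Laying a fiber cable along each trunk also adds a bounded amount per trunk, since our trunks have bounded length. Both are covered by $\Ct$.

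\head{Link length and relay density}
By~(\ref{eq:lowerbasic}), any design with $\mcc\sim\delta$ has total defect $o(\delta)$. Its routes have at least of order $\delta$ hops in total, since Lemma~\ref{lem:defect} gives $m\geq d/2-Q$. All but a vanishing fraction of these hops therefore have length close to $\lambda$. The working distance found in~\cite{ardl} is thus forced on every asymptotically optimal topology.

The relays, however, should not be spaced $\lambda$ apart. At fixed user density, consider designs of bounded mean degree with $\mcc-\delta=O(L^{28/9})$. For a large constant $\tau$, the second alternative in~(\ref{eq:second}) is impossible, and so $\esp N\asymp L^{28/9}$. The number of relays per unit area grows as $L^{10/9}$.

A simple design, with explicit constants, already shows the benefit of separating relay spacing from link length. Take $c(\ell)=\rme^{\ell-1}$ and $\Ct=0$. Round the relays of every private chain to one uniformly shifted square grid of mesh $h\leq1/2$. Each hop keeps its mean, has variance at most $h^2/4$ per coordinate, and has length less than $2$. The mean defect of a route is thus at most $(d-m)^2/m+mh^2/2\leq2+(d+2)h^2/2$, and Lemma~\ref{lem:defect} gives
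\[
\mcc\leq(1+0.36\,h^2)\,\delta+2\mu^2+\Cn\,(L/h+2)^2\;.
\]
With $h=1/2$, the leading term is within $9\%$ of the optimum, against $28\%$ for the square backbone.

\head{When is a backbone useful?}
In~\cite{ardl}, two conditions were found to be necessary for a square backbone of mesh $\alphabb$ to beat private chains. The number of users must exceed $\sqrt{L/(\gamma\alphabb)}$, and $\Cn$ must exceed $(2/(3\gamma)-1)VC(\alphabb)$. Neither condition is needed for general backbones. Indeed, private chains cost at least $\Gamma\delta-\Cn\mu^2$, where $\Gamma=\inf_\ell\{c(\ell)+\Cn\}/\ell$, and $\Gamma>1$ by~(\ref{eq:H}). Since $\delta\asymp\mu^2L$, our backbone satisfies
\[
\frac{\mcc}{\delta}-1\lesssim\frac{\sqrt{\log(1+\mu)}}{\mu}+\frac{1}{\mu^{7/9}L^{1/3}}+\frac1{L^2}\;.
\]
For any $\Cn>0$, it is therefore cheaper than private chains as soon as $\mu$ and $L$ both exceed a constant. In particular, the required number of users does not grow with the size of the region.


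\section{Conclusion and Perspectives}
\label{sec:concl}

We have minimized the cost of a trusted repeater QKD network over all topologies. To leading order, a shared backbone costs no more than if every pair of users had a straight chain with free relays. The additional cost has three regimes, for which we obtained upper and lower bounds that agree up to constant factors under any of the conditions of Theorem~\ref{theo:main}(c).

One case remains open. If trunks are free and the mean degree is unbounded, our bounds on the remainder match when $\mu\sqrt{\log\mu}\leq L$ or $\mu\geq L^{15/7}$, but not in between. At fixed user density, they place it between $L^3$ and $L^{28/9}$. The question is whether many accurate routes with different directions can be made to share their relays. In addition, the constants in the multiscale construction are large and we have not optimized them, so it gives a scaling law rather than a layout for networks of present size. Sharp constants for the remainder, and models that include redundancy against compromised relays, are natural next steps.


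\end{document}
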